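\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\s}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the phase transition in random tensors\\ with multiple independent spikes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
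Add $k$ independent rank-one spikes to a symmetric Gaussian $p$-tensor, where $p\geq 3$ and each spike is generated by a vector with i.i.d.\ centered bounded entries. Chen, Handschy and Lerman proved that the total variation distance between the spiked and unspiked tensors tends to zero if every signal-to-noise ratio (SNR) is below its own critical value, and tends to one if some SNR is above it. Their proof uses the Parisi formula, the Guerra-Talagrand bound and the cavity method. We give a short, self-contained proof that uses none of these and does not distinguish between even and odd $p$. The main step is to evaluate the likelihood ratio for one SNR on data generated at a slightly larger SNR. This provides a truncation under which the second moment method works up to the critical value. The proof gives the same thresholds and the same rate of convergence. It also covers a growing number of spikes, where it removes two technical assumptions.
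\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the problem of deciding whether a Gaussian random tensor contains a low-rank signal. The model problem is the one for matrices. When a rank-one spike is added to a Wigner or sample covariance matrix, the top eigenvalue reveals the spike once the signal-to-noise ratio (SNR) passes a threshold, see Baik-Ben Arous-P\'ech\'e \cite{BBP} and F\'eral-P\'ech\'e \cite{FP}. For the tensor version, introduced by Montanari-Richard \cite{MR}, no comparable spectral theory is available, and one studies the likelihood ratio directly.

We consider the tensor
\[
T_k=W+\frac{1}{N^{(p-1)/2}}\sum_{r=1}^k\beta_r u(r)^{\otimes p},\qquad p\geq 3,
\]
where $W$ is a symmetric Gaussian $p$-tensor and $u(1),\ldots,u(k)\in\R^N$ are independent vectors with i.i.d.\ centered bounded entries. Chen-Handschy-Lerman \cite{CHL} found the exact phase transition for this model. Each spike has an explicit critical value $\beta_{r,c}$, which depends only on $p$ and on the law of its entries. If $\beta_r<\beta_{r,c}$ for all $r$, then asymptotically no test of $W$ against $T_k$ does better than guessing. If $\beta_r>\beta_{r,c}$ for some $r$, then the error of the likelihood ratio test tends to zero.

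The proof in \cite{CHL} views the likelihood ratio under the null hypothesis as the partition function of a spin glass, and it draws on some of the deepest results of that subject. Our purpose is to prove the same theorem by elementary means. We work under the alternative hypothesis. There we show that if the relative entropy between the spiked and unspiked tensors is $o(N)$ at some SNR, then their total variation distance is $O(N^{-(p-2)/4})$ at every smaller SNR. This reduces the theorem to the leading order of the relative entropy for one spike. The latter is known, and we include a short proof of it. Beyond textbook facts, the only results we quote are the Gaussian concentration and bounded differences inequalities.

\section{Main Results}

Section \ref{sec:settings} fixes the notation, and Sections \ref{sec:single} and \ref{sec:multiple} state the theorems. Sections \ref{sec:previous} and \ref{sec:approach} review earlier proofs and explain which parts of our argument are borrowed. Section \ref{sec:structure} outlines the remaining sections.

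\subsection{Settings and Definitions}\label{sec:settings}

Fix an integer $p\geq 3$. For vectors, matrices and tensors, $x\cdot y$ denotes the entrywise inner product and $|x|$ the associated norm. Let $\mathcal S_N$ be the space of symmetric $p$-tensors on $\R^N$. The noise $W$ is obtained from a tensor with i.i.d.\ standard Gaussian entries by averaging over the $p!$ permutations of its indices. This averaging is the orthogonal projection onto $\mathcal S_N$, so $W$ is a standard Gaussian vector of $\mathcal S_N$. For $\s,\s'\in\R^N$, set
\[
\phi(\s)=\frac{\s^{\otimes p}}{N^{(p-1)/2}},\qquad R(\s,\s')=\frac{\s\cdot\s'}{N},\qquad\text{so that}\qquad \phi(\s)\cdot\phi(\s')=NR(\s,\s')^p .
\]
We call $R(\s,\s')$ the overlap.

A \emph{prior} is a centered probability measure $\mu\neq\delta_0$ supported on a bounded interval $[-M,M]$. The letter $K$ denotes positive constants that do not depend on $N$ and may change from line to line.

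\begin{definition}
Let $T$ be a spiked tensor and let $d_{TV}(W,T)=\sup_A|\p(W\in A)-\p(T\in A)|$. Detection is \emph{impossible} if $d_{TV}(W,T)\to0$ as $N\to\infty$, and it is \emph{possible} if $d_{TV}(W,T)\to1$.
\end{definition}

The two error probabilities of the likelihood ratio test add up to $1-d_{TV}(W,T)$. Thus this test succeeds whenever detection is possible.

\subsection{Detection of a Single Spike}\label{sec:single}

Let $\mu$ be a prior and let $u\sim\mu^{\otimes N}$ be independent of $W$. Set
\[
T(\beta)=W+\beta\phi(u).
\]
We use the description of the threshold given in \cite{CHL}. Let $\xi(s)=s^p$, $v_*=\int a^2\mu(da)$ and $Z(a,t)=\exp(aB_t-a^2t/2)$, where $B$ is a standard Brownian motion. For $b\geq0$, define
\[
\gamma_b(s)=\E\,\frac{\bigl(\int aZ(a,b^2\xi'(s))\mu(da)\bigr)^2}{\int Z(a,b^2\xi'(s))\mu(da)},\qquad
\Gamma_b(v)=\int_0^v\xi''(s)(\gamma_b(s)-s)\,ds .
\]
Let $\beta_c$ be the largest $b$ for which $\sup_{v\in(0,v_*]}\Gamma_b(v)=0$. Lemma \ref{lem:threshold} shows that it exists and is positive.

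\begin{theorem}\label{thm:single}
For any prior $\mu$, the following hold.
\begin{itemize}
\item[$(i)$] For every $\beta_0\in(0,\beta_c)$ there is a constant $K$ such that
\[
d_{TV}(W,T(\beta))\leq KN^{-(p-2)/4},\qquad\forall \beta\in(0,\beta_0],\ N\geq1 .
\]
In particular, detection is impossible if $\beta<\beta_c$.
\item[$(ii)$] Detection is possible if $\beta>\beta_c$.
\end{itemize}
\end{theorem}

This comprises Theorems 2.1 and 2.2 of \cite{CHL}, together with the rate obtained in their proof.

\subsection{Detection of Multiple Spikes}\label{sec:multiple}

Let $\mu_1,\ldots,\mu_k$ be priors with critical values $\beta_{1,c},\ldots,\beta_{k,c}$. Let $u(r)\sim\mu_r^{\otimes N}$, and assume that $W,u(1),\ldots,u(k)$ are independent. For $\beta_1,\ldots,\beta_k>0$, set
\[
T_k=W+\sum_{r=1}^k\beta_r\phi(u(r)).
\]
The main theorem is \cite[Theorem 2.3]{CHL}.

\begin{theorem}\label{thm:main}
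Let $k\geq1$ be fixed.
\begin{itemize}
\item[$(i)$] Detection is impossible if $\beta_r<\beta_{r,c}$ for every $r\leq k$.
\item[$(ii)$] Detection is possible if $\beta_r>\beta_{r,c}$ for some $r\leq k$.
\end{itemize}
\end{theorem}

The same proof allows $k$ to grow with $N$.

\begin{theorem}\label{thm:growing}
Suppose that $\mu_r=\mu$ for all $r$, that $(\beta_r)_{r\geq1}$ is a bounded positive sequence, and that $k=k(N)\to\infty$.
\begin{itemize}
\item[$(i)$] Detection is impossible if $\sup_r\beta_r<\beta_c$ and $k=o(N^{(p-2)/4})$.
\item[$(ii)$] Detection is possible if $\sup_r\beta_r>\beta_c$ and $k=o(N^{p/2})$.
\end{itemize}
\end{theorem}

\begin{remark}
Part $(i)$ is \cite[Theorem 2.4$(i)$]{CHL}. Part $(ii)$ is proved there for $k=o(N^{(p-2)/4})$ under one of two further assumptions: either $\limsup_r\beta_r<\beta_c$, or $p$ is even and $\liminf_r\beta_r>\beta_c$. Our statement confirms the expectation in \cite[Remark 2.3]{CHL} that neither is needed.
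\end{remark}

\subsection{Previous Results}\label{sec:previous}

{\noindent\bf Matrix Case: $\boldsymbol{p=2}$.} El Alaoui-Krzakala-Jordan \cite{EKJ} determined the detection threshold for bounded i.i.d.\ priors. They work under the alternative hypothesis, that is, in the planted model, and combine Gaussian interpolation with the cavity method. It is pointed out in \cite[Remark 2.5]{CHL} that the planted model could also shorten some steps for tensors.

\smallskip
{\noindent\bf Tensor Case: $\boldsymbol{p\geq3}$.} Montanari-Reichman-Zeitouni \cite{MRZ} and Perry-Wein-Bandeira \cite{PWB} used plain and conditioned second moments to obtain bounds on the threshold, which leave a gap. Chen \cite{Chen} found the threshold for the Rademacher prior, and \cite{CHL} extended his method to general priors and multiple spikes. The proof in \cite{CHL} locates $\beta_c$ by the Parisi formula and bounds the tail of the overlap by the two-replica Guerra-Talagrand inequality, which needs a synchronization argument for odd $p$. It then controls the moments of the overlap by a cavity induction, and it treats $k\geq2$ through a vector-valued spin glass. We know of no other proof of Theorem \ref{thm:main}.

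Jagannath-Lopatto-Miolane \cite{JLM} gave a simpler argument for one spike with the spherical prior and even $p\geq6$, and noted that it adapts to product priors. It avoids the cavity method, but keeps the Parisi formula and the two-replica bound.

\smallskip
{\noindent\bf Other Related Works.} The limit of the normalized relative entropy, Proposition \ref{prop:RS} below, is due to Lesieur-Miolane-Lelarge-Krzakala-Zdeborov\'a \cite{LMLKZ}. Other proofs were given by Barbier-Macris \cite{BM}, Mourrat \cite{Mourrat} and Chen-Mourrat-Xia \cite{CMX}. The short proof of El Alaoui-Krzakala \cite{EK} applies to even $p$. For sparse random factor graphs, Coja-Oghlan-Efthymiou-Jaafari-Kang-Kapetanopoulos \cite{CEJKK} and Mossel-Sly-Sohn \cite{MSS} obtained sharp contiguity results from a second moment truncated by the near-orthogonality of posterior samples. These two works are the closest precedents for the strategy of Section \ref{sec:tv}.

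\subsection{Our Approach}\label{sec:approach}

Let $\cL_\beta$ be the likelihood ratio of $T(\beta)$ against $W$. It is an integral over candidate spikes $\s$, and its second moment under the null hypothesis is $\E\cL_\beta(T(\beta))$. The candidates having small overlap with $u$ contribute at most $1+O(N^{1-p/2})$ to this expectation. The difficulty is to show that the remaining candidates can be discarded.

For this we feed $\cL_\beta$ the wrong data, namely $T(\beta')$ with $\beta<\beta'<\beta_c$. The effect is to multiply the weight of each $\s$ by exactly $\exp(\beta(\beta'-\beta)NR(\s,u)^p)$. On the other hand, by Gibbs' inequality a wrong likelihood has a smaller expected logarithm than the right one, so the total weight remains at most $e^{o(N)}$. Hence the candidates with $R(\s,u)^p>\varepsilon^p$ had exponentially small weight to begin with. This observation and the truncated second moment replace the Guerra-Talagrand bound and the cavity method.

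Two further simplifications complete the proof. First, by Jensen's inequality, the test designed for one supercritical spike still works when other spikes are present. No vector-valued model is therefore needed. Second, another use of Gibbs' inequality gives a quick proof of the overlap concentration behind Proposition \ref{prop:RS}.

To our knowledge these three arguments are new in this problem. The other ingredients are known. Lemma \ref{lem:channel} is due to Guo-Shamai-Verd\'u \cite{GSV} and Payar\'o-Palomar \cite{PP}, and our calculation is a multivariate form of \cite[Lemma 6.1]{CHL}. Forcing the overlap to concentrate by a side observation is a standard device, see Korada-Macris \cite{KM} and \cite{BM}. The approximate Hamilton-Jacobi equation of Lemma \ref{lem:HJ} follows the viewpoint of \cite{Mourrat}, and the use of joint convexity to identify the limit comes from \cite{CMX}. The lower bound in Proposition \ref{prop:RS} is Guerra's interpolation, as used by Krzakala-Xu-Zdeborov\'a \cite{KXZ}. The test for a single spike is the one in \cite{EKJ}, and the triangle inequality \eqref{eq:triangle} is from \cite{CHL}.

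The paper \cite{CHL} also contains results on spin glasses and on spike recovery. We neither use nor reprove them.

\subsection{Structure of the Rest of the Paper}\label{sec:structure}

Section \ref{sec:planted} introduces the planted model and states the formula for its free energy. Section \ref{sec:detection} deduces Theorems \ref{thm:single}--\ref{thm:growing}. Section \ref{sec:RS} proves the formula.

\section{The Planted Model}\label{sec:planted}

This section collects the basic properties of Gaussian channels and applies them to a single spike. We will use \emph{Gibbs' inequality} in the following form. If $f$ and $g$ are positive probability densities with respect to the same measure and $Y$ has density $f$, then
\begin{equation}\label{eq:gibbs}
\E\log g(Y)\leq\E\log f(Y).
\end{equation}
Indeed, $\E\log(g/f)(Y)\leq\log\E(g/f)(Y)=0$.

\subsection{Gaussian Channels}

Let $x$ be a bounded random vector in $\R^d$ with law $\nu$, and let $B_1,\ldots,B_d$ be standard Brownian motions, independent of each other and of $x$. For $s\in[0,\infty)^d$, write $B(s)=(B_j(s_j))_{j\leq d}$ and consider the observation $Y(s)=(s_jx_j+B_j(s_j))_{j\leq d}$. Its density with respect to the law of $B(s)$ is
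\[
L(s,y)=\int\exp\Bigl(\sum_{j\leq d}\bigl(y_jx_j-s_jx_j^2/2\bigr)\Bigr)\nu(dx).
\]
By Bayes' rule, the conditional law of $x$ given $Y(s)=y$ has mean $m_i=\partial_{y_i}L/L$ and covariance $C_{ij}=\partial_{y_j}m_i$. Let $D(s)=\E\log L(s,Y(s))$ be the relative entropy.

\begin{lemma}\label{lem:channel}
The function $D$ is convex on $[0,\infty)^d$. With $m$ and $C$ evaluated at $(s,Y(s))$,
\[
2\partial_{s_i}D=\E m_i^2,\qquad 2\partial_{s_j}\partial_{s_i}D=\E C_{ij}^2 .
\]
\end{lemma}

\begin{proof}
Let $\cH_j=\partial_{s_j}+\frac12\partial_{y_j}^2$. By the heat equation, $\partial_{s_j}\E f(s,B(s))=\E(\cH_jf)(s,B(s))$ for smooth $f$ whose derivatives grow at most exponentially in $y$. This covers the functions below because $x$ is bounded. Both $L$ and $\partial_{y_i}L=Lm_i$ are annihilated by every $\cH_j$. The chain rule, applied to $L\log L$ and to $Lm_i^2=(\partial_{y_i}L)^2/L$, therefore gives
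\[
\cH_i(L\log L)=\frac12Lm_i^2,\qquad
\cH_j(Lm_i^2)=\frac{\bigl(\partial_{y_j}(Lm_i)-m_i\partial_{y_j}L\bigr)^2}{L}=LC_{ij}^2 .
\]
Since $\E f(s,Y(s))=\E(Lf)(s,B(s))$, both formulas follow. The matrix $(C_{ij}^2)$ is positive semidefinite by the Schur product theorem, so $D$ is convex.
\end{proof}

Let $\psi$ be the function $D$ in the case $d=1$, $\nu=\mu$. Then $2\psi'(t)=\E(Lm^2)(t,B_t)$, which says that $\gamma_b(s)=2\psi'(b^2\xi'(s))$. Integrating, we obtain
\begin{equation}\label{eq:Gamma}
\frac{b^2}{2}\Gamma_b(v)=\psi(b^2pv^{p-1})-\frac{b^2}{2}(p-1)v^p .
\end{equation}
Write $\Gamma^*(b)=\max_{v\in[0,v_*]}\Gamma_b(v)$. By continuity, this equals the supremum over $(0,v_*]$.

\begin{lemma}\label{lem:threshold}
There is $\beta_c\in(0,\infty)$ such that $\Gamma^*(b)=0$ for $b\leq\beta_c$ and $\Gamma^*(b)>0$ for $b>\beta_c$.
\end{lemma}

\begin{proof}
Since $\psi'$ is continuous and nondecreasing, so is $\Gamma^*$. Also $\Gamma^*(b)\geq\Gamma_b(0)=0$. Lemma \ref{lem:channel} gives $\psi'(0)=0$ and $2\psi''\leq M^4$. Thus for small $b$ we have $\gamma_b(s)\leq M^4b^2ps^{p-1}\leq s$ on $[0,v_*]$, and so $\Gamma^*(b)=0$. The same lemma gives $2\psi'\leq v_*$ and $2\psi''(0)=v_*^2>0$, so that $c:=\lim_{t\to\infty}2\psi'(t)$ lies in $(0,v_*]$. As $b\to\infty$, we get $\Gamma_b(c)\to\int_0^c\xi''(s)(c-s)\,ds>0$.
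\end{proof}

\subsection{The Free Energy}

Now take $x=(\phi(u),u)$, where the first component is written in an orthonormal basis of $\mathcal S_N$. Let $s_j=\lambda$ on the coordinates of $\phi(u)$ and $s_j=h$ on those of $u$. The observation and its density become
\begin{align*}
Y(\lambda,h)&=(\lambda\phi(u)+B_\lambda,\ hu+B_h'),\\
L_{\lambda,h}(y,y')&=\int\exp\Bigl(y\cdot\phi(\s)+y'\cdot\s-\frac\lambda2|\phi(\s)|^2-\frac h2|\s|^2\Bigr)\mu^{\otimes N}(d\s),
\end{align*}
where $B$ and $B'$ are independent standard Brownian motions in $\mathcal S_N$ and $\R^N$. Define the free energy
\[
F_N(\lambda,h)=\frac1N\E\log L_{\lambda,h}(Y(\lambda,h)).
\]
By Lemma \ref{lem:channel}, $F_N$ is jointly convex and is nondecreasing in each variable. At $\lambda=0$ the coordinates decouple, so $F_N(0,h)=\psi(h)$. At $h=0$ we recover the detection problem. The density of $T(\beta)$ with respect to the law of $W$ is
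\[
\cL_\beta(w)=L_{\beta^2,0}(\beta w,0)=\int\ell_\s(w)\mu^{\otimes N}(d\s),\qquad \ell_\s(w):=e^{\beta w\cdot\phi(\s)-\beta^2|\phi(\s)|^2/2},
\]
and $\E\log\cL_\beta(T(\beta))=NF_N(\beta^2,0)$.

We recall two standard inequalities \cite[Theorems 5.6 and 6.2]{BLM}. If $X$ is a $c$-Lipschitz function of a standard Gaussian vector, then $\p(|X-\E X|\geq t)\leq2e^{-t^2/(2c^2)}$. If $X$ is a function of $N$ independent variables that changes by at most $c$ when one of them is changed, then $\p(|X-\E X|\geq t)\leq2e^{-2t^2/(Nc^2)}$.

\begin{lemma}\label{lem:conc}
Let $A>0$ and $\kappa,\lambda,h\in[0,A]$. Then $X=\log L_{\lambda,h}(\kappa\phi(u)+B_\lambda,\,hu+B_h')$ satisfies
\[
\p(|X-\E X|\geq t)\leq4e^{-t^2/(KN)},\quad\forall t>0,\qquad\text{and}\qquad\Var X\leq KN,
\]
where $K$ depends only on $A$, $M$ and $p$. In particular, for fixed $\beta,\beta'>0$, such bounds hold for $\log\cL_\beta(T(\beta'))$.
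\end{lemma}

\begin{proof}
Write $(B_\lambda,B'_h)=(\sqrt\lambda z,\sqrt hz')$ with $(z,z')$ standard Gaussian. Given $u$, the variable $X$ is Lipschitz in $(z,z')$ with constant $(N\lambda M^{2p}+NhM^2)^{1/2}$. This controls $X-\E[X|u]$. The vector $u$ enters the exponent only through $\kappa NR(\s,u)^p+hNR(\s,u)$, which changes by at most $2\kappa pM^{2p}+2hM^2$ when one $u_i$ is changed. This controls $\E[X|u]-\E X$. For the last assertion, take $(\kappa,\lambda,h)=(\beta\beta',\beta^2,0)$.
\end{proof}

The following formula is proved in Section \ref{sec:RS}.

\begin{prop}\label{prop:RS}
For every $\beta>0$,
\[
\lim_{N\to\infty}F_N(\beta^2,0)=\frac{\beta^2}{2}\Gamma^*(\beta).
\]
In particular, the limit is zero if $\beta\leq\beta_c$ and positive if $\beta>\beta_c$.
\end{prop}

\section{Establishing Spike Detection}\label{sec:detection}

Section \ref{sec:tv} treats one spike below its threshold, and Section \ref{sec:test} constructs a test above the threshold. Section \ref{sec:proofs} combines the two.

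We first record one estimate. Let $\theta=1/(4M^4)$ and fix $\s\in[-M,M]^N$. Since $\mu$ is centered, the bounded differences inequality gives $\p(\sqrt N|R(\s,u)|\geq t)\leq2e^{-2\theta t^2}$. Consequently,
\begin{equation}\label{eq:subg}
\E\Bigl[N|R(\s,u)|^pe^{\theta NR(\s,u)^2}\Bigr]\leq KN^{1-p/2},
\end{equation}
where $K$ depends only on $M$ and $p$.

\subsection{From Relative Entropy to Total Variation Distance}\label{sec:tv}

\begin{prop}\label{prop:tv}
If $0<\beta<\beta'$ and $F_N(\beta'^2,0)\to0$, then $d_{TV}(W,T(\beta))\leq KN^{-(p-2)/4}$.
\end{prop}

\begin{proof}
We may assume that $N$ is large. Build $T(\beta)$ and $T(\beta')$ from the same $W$ and $u$. Writing $R=R(\s,u)$, set
\begin{align*}
\Lambda&:=\cL_\beta(T(\beta))=\int\ell_\s(W)e^{\beta^2NR^p}\mu^{\otimes N}(d\s),\\
\Lambda'&:=\cL_\beta(T(\beta'))=\int\ell_\s(W)e^{\beta\beta'NR^p}\mu^{\otimes N}(d\s).
\end{align*}
Choose $\varepsilon>0$ with $\beta^2\varepsilon^{p-2}\leq\theta$, and let $\eta=\beta(\beta'-\beta)\varepsilon^p/2$. We truncate to the event
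\[
G=\{\Lambda'\leq e^{\eta N}\}.
\]

{\noindent\bf Step 1: The event $G$ is likely.} By Gibbs' inequality \eqref{eq:gibbs},
\[
\E\log\Lambda'\leq\E\log\cL_{\beta'}(T(\beta'))=NF_N(\beta'^2,0)=o(N).
\]
Lemma \ref{lem:conc} then gives $\p(G^c)\leq4e^{-N/K}$.

\smallskip
{\noindent\bf Step 2: The truncated second moment.} Split the integral defining $\Lambda$ according to whether $R^p\leq\varepsilon^p$, and compare the second part with $\Lambda'$. This yields
\[
\Lambda\leq\int_{R^p\leq\varepsilon^p}\ell_\s(W)e^{\beta^2NR^p}\mu^{\otimes N}(d\s)+e^{-2\eta N}\Lambda' .
\]
If $R^p\leq\varepsilon^p$, then either $R^p\leq0$ or $|R|\leq\varepsilon$. Since $e^t\leq1+te^t$, in both cases
\[
e^{\beta^2NR^p}\leq1+\beta^2N|R|^pe^{\theta NR^2}.
\]
As $W$ is independent of $u$ and $\E\ell_\s(W)=1$, it follows from \eqref{eq:subg} that
\[
\E[\Lambda;G]\leq1+KN^{1-p/2}+e^{-\eta N}.
\]

{\noindent\bf Step 3: Conclusion.} By a change of measure, $\E\Lambda^{-1}=1$ and $d_{TV}(W,T(\beta))=\E(1-\Lambda^{-1})_+$. The square of $(1-\Lambda^{-1})_+$ is at most $1$, and it is also at most $\Lambda(1-\Lambda^{-1})^2=\Lambda-2+\Lambda^{-1}$. Use the first bound on $G^c$ and the second on $G$. By Jensen's inequality and Steps 1 and 2,
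\begin{align*}
d_{TV}(W,T(\beta))^2&\leq\p(G^c)+\E[\Lambda-2+\Lambda^{-1};G]\\
&\leq\E[\Lambda;G]-1+3\p(G^c)\leq KN^{1-p/2}.\qedhere
\end{align*}
\end{proof}

\subsection{A Test That Ignores the Other Spikes}\label{sec:test}

\begin{prop}\label{prop:test}
Suppose that all the priors $\mu_r$ are supported on $[-M,M]$, that the $\beta_r$ are bounded, and that $1\leq k=o(N^{p/2})$. If $\beta_1>\beta_{1,c}$, then $d_{TV}(W,T_k)\to1$.
\end{prop}

\begin{proof}
Use the notation of Section \ref{sec:planted} with $\mu=\mu_1$, $u=u(1)$ and $\beta=\beta_1$. By Proposition \ref{prop:RS}, $F_N(\beta^2,0)\to3c$ for some $c>0$. Since $\E\cL_\beta(W)=1$, Markov's inequality gives $\p(\log\cL_\beta(W)\geq cN)\leq e^{-cN}$. It remains to show that $\p(\log\cL_\beta(T_k)\geq cN)\to1$.

Write $T_k=T+S$, where $T=T(\beta)$ and $S=\sum_{r=2}^k\beta_r\phi(u(r))$. Let $\la\cdot\ra$ denote the average over $\s$ with respect to the probability measure $\ell_\s(T)\mu^{\otimes N}(d\s)/\cL_\beta(T)$. By Jensen's inequality,
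\[
\log\cL_\beta(T_k)=\log\cL_\beta(T)+\log\bigl\la e^{\beta S\cdot\phi(\s)}\bigr\ra\geq\log\cL_\beta(T)+\beta\la S\cdot\phi(\s)\ra .
\]
By Lemma \ref{lem:conc}, the first term on the right exceeds $2cN$ with probability tending to one. The measure $\la\cdot\ra$ is independent of $u(2),\ldots,u(k)$, so \eqref{eq:subg} gives
\[
\E|\la S\cdot\phi(\s)\ra|\leq\sum_{r=2}^k\beta_r\sup_{\s\in[-M,M]^N}N\,\E|R(\s,u(r))|^p\leq KkN^{1-p/2}=o(N).
\]
Hence the second term exceeds $-cN$ with probability tending to one.
\end{proof}

\subsection{Proof of Theorems \ref{thm:single}, \ref{thm:main} and \ref{thm:growing}}\label{sec:proofs}

Part $(ii)$ of each theorem follows from Proposition \ref{prop:test}, after relabeling the spikes so that the first one is above its threshold.

For Theorem \ref{thm:single}$(i)$, pick $\beta'\in(\beta_0,\beta_c)$. Propositions \ref{prop:RS} and \ref{prop:tv} give the bound at $\beta=\beta_0$. For $\beta<\beta_0$, let $\rho=\beta/\beta_0$ and let $W'$ be an independent copy of $W$. The random map $w\mapsto\rho w+\sqrt{1-\rho^2}\,W'$ preserves the law of $W$ and sends the law of $T(\beta_0)$ to that of $T(\beta)$. Therefore $d_{TV}(W,T(\beta))\leq d_{TV}(W,T(\beta_0))$.

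Finally, add the spikes one at a time, starting from $T_0=W$. Adding the same independent tensor to two random tensors cannot increase their total variation distance. Thus
\begin{equation}\label{eq:triangle}
d_{TV}(W,T_k)\leq\sum_{r=1}^kd_{TV}(T_{r-1},T_r)\leq\sum_{r=1}^kd_{TV}\bigl(W,W+\beta_r\phi(u(r))\bigr).
\end{equation}
Under the assumptions of Theorem \ref{thm:main}$(i)$ or Theorem \ref{thm:growing}$(i)$, Theorem \ref{thm:single}$(i)$ bounds the last sum by $KkN^{-(p-2)/4}$, which tends to zero. \qed

\section{Establishing the Free Energy Formula}\label{sec:RS}

It remains to prove Proposition \ref{prop:RS}. Let $\cF$ be the $\sigma$-field generated by $Y(\lambda,h)$. In this section, $\la\cdot\ra$ denotes the average over independent samples $\s,\s^1,\s^2$ from the conditional law of $u$ given $\cF$. Let $m$ and $C$ be the mean and the covariance matrix of this law, and set
\[
R_{1,2}=R(\s^1,\s^2),\qquad Q=\la R_{1,2}\ra=\frac{|m|^2}{N},\qquad q(\lambda,h)=\E Q\in[0,v_*].
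\]
Summing the formulas of Lemma \ref{lem:channel} over the relevant coordinates gives
\begin{equation}\label{eq:derivatives}
2\partial_\lambda F_N=\frac1N\E|\la\phi(\s)\ra|^2=\E\la R_{1,2}^p\ra,\qquad 2\partial_hF_N=q,\qquad\partial_hq=\frac1N\E|C|^2 .
\end{equation}

\subsection{Overlap Concentration}

If $R_{1,2}$ were constant, \eqref{eq:derivatives} would give $2\partial_\lambda F_N=q^p$. The next lemma shows that the error
\[
\cE(\lambda,h):=\bigl|2\partial_\lambda F_N(\lambda,h)-q(\lambda,h)^p\bigr|
\]
is small on average over $h$.

\begin{lemma}\label{lem:HJ}
For every $A>0$ there is a constant $K$ such that
\[
\int_0^A\cE(\lambda,h)\,dh\leq KN^{-1/4},\qquad\forall\lambda\in[0,A],\ N\geq1 .
\]
\end{lemma}

\begin{proof}
Fix $\lambda$ and write $q(h)=q(\lambda,h)$. Since $|R_{1,2}|\leq M^2$ and $\la R_{1,2}\ra=Q$, a Taylor expansion of $R_{1,2}^p$ around $Q$ gives
\begin{equation}\label{eq:split}
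\cE\leq\E\bigl|\la R_{1,2}^p\ra-Q^p\bigr|+\E|Q^p-q^p|\leq K\,\E\la(R_{1,2}-Q)^2\ra+K\,\E|Q-q| .
\end{equation}

{\noindent\bf Step 1: $R_{1,2}$ is close to $Q$.} Using $|C|\leq\tr C$ and $\tr C+|m|^2\leq NM^2$, we have
\[
N^2\la(R_{1,2}-Q)^2\ra=|C+mm^T|^2-|m|^4=|C|^2+2m\cdot Cm\leq2NM^2|C| .
\]
By \eqref{eq:derivatives} and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:thermal}
\E\la(R_{1,2}-Q)^2\ra\leq2M^2\sqrt{q'(h)/N}.
\end{equation}

{\noindent\bf Step 2: $Q$ is close to $q$.} Let $\delta=N^{-1/4}$. Increasing $h$ by $\delta$ produces the additional observation $\zeta=\delta u+B'_{h+\delta}-B'_h$, and changes the log-likelihood ratio by
\[
\Delta:=\log L_{\lambda,h+\delta}(Y(\lambda,h+\delta))-\log L_{\lambda,h}(Y(\lambda,h))=\log\bigl\la e^{\zeta\cdot\s-\delta|\s|^2/2}\bigr\ra .
\]
Given $\cF$, the last average, viewed as a function of $\zeta$, is the density of $\zeta$ with respect to $\mathcal N(0,\delta I)$. Compare it with the density $e^{\zeta\cdot m-\delta|m|^2/2}$. Since $\E[\zeta|\cF]=\delta m$, Gibbs' inequality \eqref{eq:gibbs} gives
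\[
\E[\Delta|\cF]\geq\E\Bigl[\zeta\cdot m-\frac\delta2|m|^2\Big|\cF\Bigr]=\frac{N\delta}{2}Q .
\]
By \eqref{eq:derivatives}, the left-hand side has mean $\frac N2\int_h^{h+\delta}q(t)\,dt\leq\frac{N\delta}2q(h+\delta)$. Its variance is at most $\Var\Delta\leq KN$, by Lemma \ref{lem:conc} applied to the two terms of $\Delta$. Hence $\E(Q-q(h+\delta))_+\leq K/(\delta\sqrt N)$, and
\begin{equation}\label{eq:disorder}
\E|Q-q(h)|=2\E(Q-q(h))_+\leq2\bigl(q(h+\delta)-q(h)\bigr)+\frac{K}{\delta\sqrt N}.
\end{equation}

{\noindent\bf Step 3: Integration in $h$.} The function $q$ is nondecreasing with values in $[0,v_*]$. Therefore
\[
\int_0^A\sqrt{q'(h)}\,dh\leq\sqrt{Av_*},\qquad\int_0^A\bigl(q(h+\delta)-q(h)\bigr)dh\leq\delta v_* .
\]
Together with \eqref{eq:split}--\eqref{eq:disorder}, this bounds $\int_0^A\cE\,dh$ by $K(N^{-1/2}+\delta+\delta^{-1}N^{-1/2})\leq KN^{-1/4}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:RS}}

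Let $\lambda=\beta^2$ and $\eta=N^{-1/8}$. For $v\in[0,v_*]$, set $t_v=\lambda pv^{p-1}$. By \eqref{eq:Gamma},
\begin{equation}\label{eq:target}
\frac\lambda2\Gamma_\beta(v)=F_N(0,t_v)-\frac\lambda2(p-1)v^p .
\end{equation}
Apply Lemma \ref{lem:HJ} with $A=1+\lambda+t_{v_*}$. It shows that for each $\lambda'\in[0,\lambda]$, the average of $\cE(\lambda',\cdot)$ over any subinterval of $[0,A]$ of length $\eta$ is at most $K\eta$.

\smallskip
{\noindent\bf Upper bound.} Choose $h\in[0,\eta]$ with $\cE(\lambda,h)\leq K\eta$, and let $v=q(\lambda,h)$. The convex function $F_N$ lies above its tangent plane at $(\lambda,h)$, so
\begin{align*}
F_N(0,t_v)&\geq F_N(\lambda,h)-\lambda\,\partial_\lambda F_N(\lambda,h)+(t_v-h)\frac v2\\
&\geq F_N(\lambda,0)-\frac\lambda2v^p+\frac\lambda2pv^p-K\eta .
\end{align*}
By \eqref{eq:target}, this gives $F_N(\lambda,0)\leq\frac\lambda2\Gamma^*(\beta)+K\eta$.

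\smallskip
{\noindent\bf Lower bound.} Let $v$ maximize $\Gamma_\beta$ on $[0,v_*]$. For $h\in[0,\eta]$ and $s\in[0,1]$, set $f(s)=F_N(s\lambda,h+(1-s)t_v)$. With $q$ and $\cE$ evaluated at the same point,
\[
f'(s)\geq\frac\lambda2\bigl(q^p-pv^{p-1}q-\cE\bigr)\geq-\frac\lambda2(p-1)v^p-\frac\lambda2\cE .
\]
The second inequality is the convexity of $q\mapsto q^p$ on $[0,\infty)$, which holds for both parities of $p$. Moreover, $f(0)\geq F_N(0,t_v)$ and $f(1)\leq F_N(\lambda,0)+\eta v_*/2$. Integrating over $s\in[0,1]$ and averaging over $h\in[0,\eta]$, we obtain
\[
F_N(\lambda,0)\geq F_N(0,t_v)-\frac\lambda2(p-1)v^p-K\eta=\frac\lambda2\Gamma^*(\beta)-K\eta .
\]
The two bounds prove the formula, and Lemma \ref{lem:threshold} gives the sign of the limit. \qed

\end{document}
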